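\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MYM}{\mathbb{M}_{\mathrm{YM}}}
\newcommand{\muYM}{\mu_{\mathrm{YM}}}
\newcommand{\ZYM}{Z_{\mathrm{YM}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\len}{\operatorname{length}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The Yang--Mills measure on surfaces via gradient lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

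\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o which realizes the Yang--Mills measure of a closed surface as a random distributional connection in Morse gauge. The connection is written as a Wiener integral of the currents carried by gradient lines, so that no decay estimate for the flow is needed. One conditional expectation then gives both the consistency and the tightness of the conditioned measures, and holonomy laws are read off by cutting the surface into strips. The argument places the measure in $H^{-1/2-}$ of the whole surface and computes the law of the holonomy around disks of any size.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed, connected, oriented Riemannian surface $\Sigma$ of genus $g$ with area form $\upsilon$. Fix also a compact connected matrix group $G$, with an $\Ad$-invariant inner product on its Lie algebra $\gf$. A connection $A\in\Omega^1(\Sigma,\gf)$ has action $\mathcal S_{\mathrm{YM}}(A)=\frac12\|dA+A\wedge A\|_{L^2}^2$. Its holonomy along a curve $\gamma$ is the final value of the solution of
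\begin{equation}\label{e:transport}
\dot y=-y\,A(\dot\gamma),\qquad y(0)=1.
\end{equation}
The Yang--Mills measure is the formal expression $e^{-\mathcal S_{\mathrm{YM}}(A)}dA$ on connections modulo gauge.

As a law for holonomies, this measure was constructed in \cite{GKS,Dri,Sen92,Sen97,Levy}. Realizing it on actual $1$-forms is more recent. Chevyrev \cite{Che} treated the flat torus. General surfaces were treated by Dang and Nohra \cite{DN1}, and by Chhaibi, Dang, Guedes Bonthonneau, Rivi\`ere and T\^o \cite{CDGRT}. The latter work directly in the continuum, in the \emph{Morse gauge} $\iota_VA=0$, where $V$ is a gradient vector field. Our purpose is to give a simpler proof of their main result.

\medskip
\noindent\textbf{Informal main Theorem} \cite{CDGRT}\textbf{.} \emph{Let $a\in\Sigma$. There is a measure on connections of class $H^{-1-}_{\mathrm{loc}}$ on $\Sigma\setminus\{a\}$ whose mass is Witten's partition function. Under it, holonomies along curves transverse to $V$ make sense, and those around small disks follow Migdal's law.}
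\medskip

We keep the objects of \cite{CDGRT} and change the proofs. There are three steps.
\begin{enumerate}
\item \textbf{The connection is a Wiener integral.} Each point $x$ contributes the current of integration on its forward orbit, weighted by the white noise at $x$. Gradient lines have bounded length and these currents are bounded in $H^{-s}$ for $s>1/2$, so the integral exists. This replaces the contraction theorem on weighted $L^p$ spaces and its symbolic dynamics \cite[\S4, \S6]{CDGRT}.
\item \textbf{The conditioning has bounded density on each of two halves of the noise.} The connection is linear in the noise, so tightness follows from the triangle inequality. This replaces the blow-up at $a$, the weighted Sobolev spaces and the small time heat kernel bounds \cite[\S7.4, \S9]{CDGRT}.
\item \textbf{Cutting along gradient lines gives the lattice formula.} Migdal's and Witten's formulas then come from one count of the Euler characteristic. This replaces the ribbon graph lemma and the case by case integrations \cite[\S9.2, \S10]{CDGRT}.
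\end{enumerate}

\section{Main results}

\subsection{Random cohomological equations}

The geometric data are those of \cite{CDGRT}. Let $f$ be a Morse function with one minimum $a_1$, saddles $a_2,\dots,a_{2g+1}$ and one maximum $a$. Let $V$ be its gradient for an auxiliary metric which is Euclidean in Morse charts, and let $\varphi^t$ be the flow of $V$. In a Morse chart,
\[
f=\mathrm{const}+\tfrac12(\varepsilon_1x_1^2+\varepsilon_2x_2^2),\qquad
\varphi^t(x)=(e^{\varepsilon_1t}x_1,e^{\varepsilon_2t}x_2),\qquad \varepsilon_i=\pm1 .
\]
We assume that no orbit joins two saddles. Such data exist \cite[\S14]{HL}, and a diffeomorphism moves $a$ to any prescribed point. Every nonconstant orbit runs from $a_1$ to $a$, except for the $8g$ \emph{separatrices}, which start or end at a saddle. The \emph{unstable curve} $W_j=W^u(a_j)$ consists of the saddle $a_j$ and the two separatrices leaving it. We orient it arbitrarily. Its closure is a loop through $a$.

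We write $|U|=\upsilon(U)$, and $H^{-s}$ for the Sobolev space of currents of degree one on the closed surface $\Sigma$, real or $\gf$-valued. Currents act on test forms by $\langle A,\psi\rangle=\int\psi\wedge A$, and an oriented curve $\ell$ defines the current $\langle[\ell],\psi\rangle=\int_\ell\psi$. Test forms are real, since $\gf$-valued ones can be treated componentwise.

Let $\xi$ be a $\gf$-valued white noise on $(\Sigma,\upsilon)$, defined on a probability space $\Omega$. We write $\xi(u)\in\gf$ for its value on $u\in L^2(\Sigma)$, and $\xi(U)=\xi(\mathbf 1_U)$.

\begin{thm}[Random cohomological equations]\label{t:cohom}
For every $s>1/2$, the currents $\int_0^T\varphi^{-t*}(\xi\,\iota_V\upsilon)\,dt$ converge in $L^2(\Omega,H^{-s})$ as $T\to\infty$. Almost surely, the limit $A_{\mathcal N}$ satisfies
\[
\iota_VA_{\mathcal N}=0,\qquad dA_{\mathcal N}=\xi\upsilon-\xi(\Sigma)[a],\qquad \mathcal L_VA_{\mathcal N}=\xi\,\iota_V\upsilon .
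\]
\end{thm}

\subsection{Quantum Yang--Mills theory}

Let $\rb=(\rb_j)_{2\le j\le 2g+1}$ be Haar distributed in $G^{2g}$ and independent of $\xi$. We denote by $\P$ and $\E$ the probability and the expectation on $\Omega\times G^{2g}$. Given a bounded Borel right inverse $\log$ of $\exp$, the random connection is
\[
A(\xi,\rb)=A_{\mathcal N}+\sum_j\log(\rb_j)\,[W_j].
\]
For a Borel set $U\subset\Sigma$, let $\F_U$ be the $\sigma$-algebra generated by $\rb$, the variables $\xi(u)$ with $u\in L^2(U)$, and the $\P$-null sets. Let $d$ be the distance of the auxiliary metric, scaled so that the closed unit ball around $a$ is a disk in the Morse chart.\footnote{The distance is not specified in the statements of \cite{CDGRT}. What matters, there as here, is that $K_n$ be invariant under the backward flow. For any other Riemannian distance this holds for large $n$, and the algebra $\mathcal B^G_\infty$ is the same.} Put
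\[
B_n=\{d(\cdot,a)<1/n\},\qquad K_n=\Sigma\setminus B_n,\qquad \mathcal B_n^G=\F_{K_n},\qquad \mathcal B^G_\infty=\bigcup_{n\ge1}\mathcal B_n^G .
\]

The kernel of $e^{t\Delta_G/2}$ with respect to the Haar probability measure $d\rg$ is
\begin{equation}\label{e:heat}
p_t=\sum_{\rho\in\widehat G}d_\rho\,e^{-c_2(\rho)t/2}\chi_\rho .
\end{equation}
Here $d_\rho$, $c_2(\rho)$ and $\chi_\rho$ are the dimension, Casimir number and character of $\rho$, and the series converges absolutely and uniformly. The function $p_t$ is positive, central and invariant under inversion, $p_s*p_t=p_{s+t}$, and $\sup p_t=p_t(1)$ is nonincreasing in $t$. By ``the law $p_0$'' we mean the Dirac mass at $1$.

A curve is \emph{admissible} if it is a finite concatenation of $\mathcal C^1$ arcs, each of which is either everywhere transverse to $V$ or contained in a nonconstant orbit.

\begin{thm}[Random holonomies]\label{t:hol}
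There is a finitely additive map $\MYM:\mathcal B^G_\infty\to\R_+$ with the following properties.
\begin{enumerate}
\item Its restriction to each $\mathcal B_n^G$ is a measure.
\item Every admissible curve $\gamma$ has a random holonomy $\Hol(\gamma)\in G$, given by the stochastic version of \eqref{e:transport} for $A(\xi,\rb)$. It is $\mathcal B_n^G$-measurable if $\gamma$ lies in $K_n$.
\item For every closed disk $D\subset\Sigma$ bounded by a simple admissible loop,
\[
\boxed{\MYM\big(\Hol(\partial D)\in d\rg\big)=p_{|D|}(\rg)\sum_{\rho\in\widehat G}d_\rho^{1-2g}e^{-c_2(\rho)|\Sigma\setminus D|/2}\chi_\rho(\rg)\,d\rg .}
\]
\end{enumerate}
Its total mass is
\[
\boxed{\ZYM=\sum_{\rho\in\widehat G}d_\rho^{2-2g}e^{-c_2(\rho)|\Sigma|/2}.}
\]
\end{thm}

Let $\mathcal S$ be the space of smooth $\gf$-valued $1$-forms vanishing to infinite order at $a$, and let $\mathcal S'$ be its dual.

\begin{thm}[Existence of the Yang--Mills measure]\label{t:measure}
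The Hilbert space $\mathcal H=H^{-1}$ satisfies $\mathcal S\subset\mathcal H\subset\mathcal S'$ with continuous injections. It carries a Borel measure $\muYM$ of mass $\ZYM$ such that:
\begin{enumerate}
\item $\iota_VA=0$ for $\muYM$-almost every $A$;
\item for $\psi_1,\dots,\psi_p\in\Omega^1_c(\Sigma\setminus\{a\})$, the law of $(\langle A,\psi_i\rangle)_{i\le p}$ under $\muYM$ is the law of $(\langle A(\xi,\rb),\psi_i\rangle)_{i\le p}$ under $\MYM$;
\item $\int\|A\|^2_{H^{-s}}\,\muYM(dA)<\infty$ for every $s>1/2$.
\end{enumerate}
\end{thm}

These statements contain Theorems 2.2, 2.3 and 2.4 of \cite{CDGRT}, which together are the precise form of the informal theorem. They are stronger in two respects. First, the regularity is $H^{-1/2-}$ on all of $\Sigma$ instead of $H^{-1-}_{\mathrm{loc}}$ away from $a$. As noted in \cite{CDGRT}, the currents $[W_j]$ leave no room for a better exponent. Second, $D$ may contain critical points, and its boundary may have any number of pieces and cross separatrices any number of times. The deterministic gauge fixing theorem \cite[Theorem 2.1]{CDGRT} motivates the definition of $A(\xi,\rb)$ but plays no role in the construction, and we do not revisit it.

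\subsection{Literature review and sources of the argument}

The Morse gauge, the connection $A(\xi,\rb)$, its holonomies and the density \eqref{e:Mn} all come from \cite{CDGRT}. Only some conventions differ. In particular, we multiply holonomies from left to right, in accordance with \eqref{e:transport}. Closing a surface by conditioning a boundary holonomy is an idea of Sengupta \cite{Sen92,Sen97}. Dang and Nohra \cite{DN1} give another construction, in which the surface is resolved into a cylinder by microlocal methods, and they prove that lattice models converge to it. In \cite{DN2} they realize the measure on weighted anisotropic spaces of currents on the punctured surface. We recover neither their scaling limit nor their anisotropic estimates.

Several of our ingredients are also borrowed.
\begin{itemize}
\item The finite length of gradient lines is classical. Using such finiteness to define currents is in the spirit of Harvey and Lawson \cite{HL}.
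\item Lemma \ref{l:erase} is the ``abelianization in law'' of \cite[\S8.3, \S9.4]{CDGRT} and has the same proof. The mechanism goes back to \cite{Dri,GKS}, and the factorization behind it is the stochastic Campbell--Hausdorff formula of \cite{HDL}. Our addition is to state it for an arbitrary set and to apply it also to a neighborhood of $a$. The model for this is the Brownian bridge, whose increments are absolutely continuous on each half of the time interval.
\item Cutting a graph into strips along the gauge direction is Driver's method in the plane \cite{Dri}, used radially by Sengupta. Lattices made of gradient lines and level sets appear in \cite{DN1}.
\item Lemma \ref{l:migdal} is due to Migdal, Rusakov and Witten \cite{Mig,Rus,Wit}; see also \cite{Levy}.
\end{itemize}
All these lemmas are proved below, and no result of \cite{CDGRT,DN1,DN2} is used. We take for granted only textbook material: the theorems of Sobolev, Rellich and Prokhorov, Schur orthogonality, and Brownian motion on $G$.

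\subsection{Organization of the article}

Section \ref{s:lines} contains the only estimate on the flow, and Section \ref{s:wiener} deduces Theorem \ref{t:cohom} from it. Holonomies are defined in Section \ref{s:hol}. Section \ref{s:measure} constructs $\MYM$ and $\muYM$. The two boxed formulas are proved in Section \ref{s:law}.

\section{Preliminaries on gradient lines}\label{s:lines}

\begin{lemma}\label{l:charts}
Every point of $\Sigma$ has a chart $O$ that each orbit visits during at most one interval of time, and on this interval both coordinates are monotone. At a regular point, one can moreover require that the orbits meet $O$ in the lines $x_1=\mathrm{const}$.
\end{lemma}

\begin{proof}
At a regular point $x$, flow a short open arc of the level set $\{f=f(x)\}$ between the levels $f(x)\pm\delta$. Take as coordinates the position on this arc and $f$. At an extremum, take a disk in the Morse chart. At a saddle, take $\{|x_1^2-x_2^2|<\delta,\ |x_1x_2|<\delta\}$ in the Morse chart, and recall that $x_1x_2$ is constant along orbits. In every case the coordinates are monotone along orbits, and an orbit can leave $O$ only at the level $\sup_Of$. Since $f$ increases along orbits, it never comes back.
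\end{proof}

\begin{lemma}\label{l:trace}
The lengths of the orbits are uniformly bounded. For every $s>1/2$ there is $C_s$ such that every connected piece $\ell$ of an orbit satisfies
\[
\big\|[\ell]\big\|_{H^{-s}}^2\le C_s\len(\ell).
\]
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many charts as above, each relatively compact in a larger chart. A plane curve with monotone coordinates is no longer than the sum of its two projections. This gives the first claim.

For the second, a partition of unity and the symmetry between the coordinates reduce us to a test form $u\,dx_1$ with $u\in\mathcal C_c^\infty(O)$. Let $J$ be the interval $x_1(\ell\cap O)$, whose length $|J|$ is at most $C\len(\ell)$. We use the monotonicity of $x_1$, then the embedding $H^s(\R)\subset L^\infty(\R)$, then the Cauchy--Schwarz inequality:
\[
\Big|\int_\ell u\,dx_1\Big|\le\int_J\sup_{x_2}|u(x_1,x_2)|\,dx_1\le C\int_J\|u(x_1,\cdot)\|_{H^s(\R)}\,dx_1\le C|J|^{1/2}\|u\|_{H^s(\R^2)} .\qedhere
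\]
\end{proof}

In particular $[W_j]\in H^{-s}$. Also $\iota_V[W_j]=0$, because $W_j$ is tangent to $V$.

\section{Random connections as Wiener integrals}\label{s:wiener}

Let $E$ be a separable real Hilbert space with orthonormal basis $(e_k)$, and let $\Lambda\in L^2(\Sigma,E)$. The Wiener integral $\xi(\Lambda)=\sum_ke_k\otimes\xi(\langle\Lambda,e_k\rangle_E)$ converges in $L^2(\Omega,E\otimes\gf)$. It commutes with continuous linear forms on $E$, and
\begin{equation}\label{e:isometry}
\E\|\xi(\Lambda)\|^2=\dim\gf\int_\Sigma\|\Lambda(x)\|_E^2\,\upsilon(dx).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:cohom}]
For $0<T\le\infty$, let $\Lambda_T(x)$ be the current of integration on $\varphi^{[0,T)}(x)$, that is,
\[
\langle\Lambda_T(x),\psi\rangle=\int_0^T\psi(V)(\varphi^tx)\,dt .
\]
This is measurable in $x$, and $\Lambda_T:\Sigma\to H^{-s}$ is bounded by Lemma \ref{l:trace}. So $\xi(\Lambda_T)$ is well defined. Since $\psi\wedge\iota_V\upsilon=\psi(V)\upsilon$ for every $1$-form $\psi$, we have for finite $T$
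\[
\Big\langle\int_0^T\varphi^{-t*}(\xi\,\iota_V\upsilon)\,dt,\psi\Big\rangle=\xi\Big(\int_0^T\psi(V)\circ\varphi^t\,dt\Big)=\langle\xi(\Lambda_T),\psi\rangle .
\]
Here and below, an identity between random currents need only be checked almost surely on each member of a countable dense family of test forms. Set
\[
\boxed{A_{\mathcal N}=\xi(\Lambda_\infty).}
\]
By \eqref{e:isometry}, Lemma \ref{l:trace} and dominated convergence,
\[
\E\|A_{\mathcal N}-\xi(\Lambda_T)\|^2_{H^{-s}}\le C\int_\Sigma\len\big(\varphi^{[T,\infty)}(x)\big)\,\upsilon(dx)\xrightarrow[T\to\infty]{}0 .
\]

If $\psi=\iota_V\omega$ for a $2$-form $\omega$, then $\psi(V)=0$ and $\langle A_{\mathcal N},\psi\rangle=0$. Thus $\iota_VA_{\mathcal N}=0$. Next, let $u$ be a smooth function. Almost every orbit ends at $a$, so $\langle\Lambda_\infty,du\rangle=u(a)-u$ almost everywhere, and
\begin{equation}\label{e:dA}
\langle dA_{\mathcal N},u\rangle=-\langle A_{\mathcal N},du\rangle=\xi(u)-u(a)\,\xi(\Sigma).
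\end{equation}
The last identity of the theorem follows from Cartan's formula and $V(a)=0$.
\end{proof}

\section{Random holonomies}\label{s:hol}

\subsection{Definition}

Let $\gamma:[0,1]\to\Sigma$ be a $\mathcal C^1$ arc. We call it \emph{vertical} if it lies in a nonconstant orbit, and \emph{positive} if $\upsilon(V,\dot\gamma)>0$ everywhere. A positive arc is \emph{primitive} if $\gamma|_{(0,1)}$ meets each orbit at most once. Every positive arc is a finite concatenation of primitive ones, since $x_1\circ\gamma$ is strictly monotone in the regular charts of Lemma \ref{l:charts}.

For a primitive arc $\gamma$ and a Borel set $U$, put
\[
\blacktriangle_\gamma(t)=\{\varphi^{-r}(\gamma(t')):r>0,\ 0<t'<t\},\qquad \blacktriangle_\gamma=\blacktriangle_\gamma(1),\qquad X^U_\gamma(t)=\xi\big(U\cap\blacktriangle_\gamma(t)\big).
\]
The forward orbit of $x$ crosses $\gamma|_{(0,t)}$ exactly when $x\in\blacktriangle_\gamma(t)$. Accordingly, as in \cite[\S7.2]{CDGRT}, we take $X_\gamma^\Sigma(t)$ as the definition of the integral of $A_{\mathcal N}$ along $\gamma|_{[0,t]}$. The superscript $U$ means that the noise outside $U$ has been erased.

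The sets $U\cap\blacktriangle_\gamma(t)$ increase with $t$, and their area is continuous in $t$ because orbits have zero area. Hence $X^U_\gamma$ is a Brownian motion in $\gf$ run with a continuous deterministic clock. We take its continuous version and consider the Stratonovich equation
\begin{equation}\label{e:sde}
dy=-y\circ dX^U_\gamma,\qquad y(0)=1 .
\end{equation}
This is a time change of the equation of Brownian motion on $G$ \cite[Ch.~VII]{FLJ}. It has a unique solution, which is $G$-valued and is a measurable function of the driving path. The final value $\rk^U(\gamma)=y(1)$ has law $p_{|U\cap\blacktriangle_\gamma|}$ and is unchanged by increasing homeomorphisms of the parameter. By uniqueness, $\rk^U$ is multiplicative under subdivision of $\gamma$. We set $\rk^U(\gamma^{-1})=\rk^U(\gamma)^{-1}$ for the reversed arc, and $\rk^U=1$ on vertical arcs.

In \eqref{e:transport}, the term $\log(\rb_j)[W_j]$ contributes a factor $\rb_j$ when the curve crosses $W_j$ from left to right, and $\rb_j^{-1}$ when it crosses the other way. We count the points of $W_j$ as lying on its right. Precisely, call an arc \emph{elementary} if it is vertical, or if it is primitive up to reversal and its interior avoids the unstable curves. For such an arc, put
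\begin{equation}\label{e:hol}
\Hol^U(\gamma)=\beta_0^{-1}\,\rk^U(\gamma)\,\beta_1 .
\end{equation}
Here $\beta_i=\rb_j$ if $\gamma(i)\in W_j$ and the nearby points of $\gamma$ are strictly on the left of $W_j$, and $\beta_i=1$ otherwise.

A primitive arc meets the unstable curves finitely many times. So every admissible curve is a concatenation $\gamma_1\cdots\gamma_N$ of elementary arcs, and we set
\[
\Hol^U(\gamma)=\Hol^U(\gamma_1)\cdots\Hol^U(\gamma_N).
\]
Passing to a common refinement shows that this does not depend on the decomposition. We write $\Hol=\Hol^\Sigma$ and $\rk=\rk^\Sigma$. If $\gamma$ lies in $K_n$, so do all the sets $\blacktriangle$ involved. This proves item 2 of Theorem \ref{t:hol}.

\subsection{Erasing part of the noise}

\begin{lemma}\label{l:erase}
Let $\gamma$ be a primitive arc and $U\subset\Sigma$ a Borel set. Under $\P$, the variable $\Hol(\gamma)\Hol^U(\gamma)^{-1}$ is independent of $\F_U$ and has law $p_{|\blacktriangle_\gamma\setminus U|}$. The same holds for $\rk(\gamma)\rk^U(\gamma)^{-1}$.
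\end{lemma}

\begin{proof}
Let $X=X^U_\gamma$ and $Y=X_\gamma^{\Sigma\setminus U}$. They are martingales in the filtration $(\F_{\blacktriangle_\gamma(t)})_t$. The first is $\F_U$-measurable and the second is independent of $\F_U$. Put $y(t)=\Hol(\gamma|_{[0,t]})$ and $z(t)=\Hol^U(\gamma|_{[0,t]})$. Away from finitely many deterministic times,
\[
dy=-y\circ d(X+Y),\qquad dz=-z\circ dX .
\]
At those times, $y$ and $z$ are multiplied on the right by the same element. Hence $m=yz^{-1}$ is continuous, and the Leibniz rule gives
\[
dm=-y\,(\circ\,dY)\,z^{-1}=-m\circ d\widetilde Y,\qquad \widetilde Y(t)=\int_0^t\Ad_{z}\,dY .
\]
The last integral may be taken in It\^o's sense, because $X$ and $Y$ have zero covariation.

Approximate $z$ by adapted step processes built from its values, and condition on $\F_U$. The integrand becomes a deterministic step function with values in the isometries of $\gf$. Since $Y$ has independent isotropic increments, the approximating integral has the conditional law of $Y$. Passing to the limit, $\widetilde Y$ is independent of $\F_U$ and has the law of $Y$. Now $m$ solves \eqref{e:sde} driven by $\widetilde Y$, which proves the claim for $\Hol$. For $\rk$ the proof is the same, without the jumps.
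\end{proof}

\section{Definition of the Yang--Mills measure}\label{s:measure}

\subsection{The functional \texorpdfstring{$\MYM$}{M}}

Let $c_n$ be the circle $\partial B_n$, parametrized as a positive arc at constant angular speed, starting from a ray that does not depend on $n$. It is primitive, and $\blacktriangle_{c_n}=K_n$ up to a null set. Define
\begin{equation}\label{e:Mn}
M_n=p_{|B_n|}\big(\Hol(c_n)\big).
\end{equation}
Lemma \ref{l:erase} and the semigroup property give, for every Borel set $U$,
\begin{equation}\label{e:key}
\boxed{\E[M_n\mid\F_U]=p_{|B_n|+|K_n\setminus U|}\big(\Hol^U(c_n)\big).}
\end{equation}

First take $U=K_m$ with $m\le n$. The flow is radial in $B_1$, so $K_m\cap\blacktriangle_{c_n}(t)=\blacktriangle_{c_m}(t)$ up to a null set. Moreover $c_n$ and $c_m$ cross the same unstable curves at the same times and in the same directions. Thus $\Hol^{K_m}(c_n)=\Hol(c_m)$, and \eqref{e:key} reads $\E[M_n\mid\mathcal B^G_m]=M_m$. Therefore the formula
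\[
\MYM(Q)=\E[M_n\mathbf 1_Q],\qquad Q\in\mathcal B_n^G,
\]
does not depend on $n$. It defines a finitely additive map on $\mathcal B^G_\infty$ which is a measure on each $\mathcal B^G_n$. This proves item 1 of Theorem \ref{t:hol}. We denote the total mass by $\ZYM=\E M_n$ and compute it in Section \ref{s:law}.

Now take any $U$ with $|\Sigma\setminus U|>0$. Since $|B_n|+|K_n\setminus U|\ge|\Sigma\setminus U|$, identity \eqref{e:key} gives a bound that is uniform in $n$:
\begin{equation}\label{e:bound}
\E[M_n\mid\F_U]\le p_{|\Sigma\setminus U|}(1).
\end{equation}

\subsection{Proof of Theorem \ref{t:measure}}

Write $A(\xi,\rb)=A'+A''$, where
\[
A'=\xi(\mathbf 1_{K_1}\Lambda_\infty)+\sum_j\log(\rb_j)[W_j],\qquad A''=\xi(\mathbf 1_{B_1}\Lambda_\infty).
\]
The first term is $\F_{K_1}$-measurable and the second is $\F_{B_1}$-measurable. Both are square integrable in $H^{-s}$ under $\P$, for every $s>1/2$. Applying \eqref{e:bound} to each term, we get
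\begin{equation}\label{e:moment}
\sup_n\E\big[M_n\|A(\xi,\rb)\|^2_{H^{-s}}\big]\le2p_{|B_1|}(1)\,\E\|A'\|^2_{H^{-s}}+2p_{|K_1|}(1)\,\E\|A''\|^2_{H^{-s}}<\infty .
\end{equation}

Let $\mu_n$ be the image of $M_n\P$ under $A(\xi,\rb)$. It is a measure of mass $\ZYM$ on $\mathcal H=H^{-1}$. Closed balls of $H^{-3/4}$ are compact in $\mathcal H$, so \eqref{e:moment} shows that $(\mu_n)$ is tight. Let $\muYM$ be a weak limit of a subsequence. It has mass $\ZYM$.

Item 1 holds because every $\mu_n$ is carried by the closed subspace $\ker\iota_V$. Item 3 follows from \eqref{e:moment}, because the $H^{-s}$ norm is lower semicontinuous on $\mathcal H$. For item 2, choose $m$ such that all the $\psi_i$ are supported in $K_m$. Then $\langle\Lambda_\infty(x),\psi_i\rangle=0$ for $x\in B_m$, so $\langle A(\xi,\rb),\psi_i\rangle$ is $\mathcal B^G_m$-measurable. Hence item 2 holds for every $\mu_n$ with $n\ge m$, and it passes to the weak limit.

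It remains to check the embeddings. The maps $\mathcal S\to\mathcal H\to\mathcal S'$ are continuous and the first is injective. An element of the kernel of the second is supported at $a$, so in a chart its components have polynomial Fourier transforms. But $\int_{\R^2}|P(\zeta)|^2(1+|\zeta|^2)^{-1}d\zeta=\infty$ for every nonzero polynomial $P$. So this kernel is zero. \qed

\begin{rmk}
The holonomies are also random variables on $(\mathcal H,\muYM)$. Indeed, let $u$ be smooth and supported in $K_n$. Then \eqref{e:dA} and $\int_{W_j}du=0$ give $\xi(u)=-\langle A(\xi,\rb),du\rangle$, and such $u$ are dense in $L^2(K_n)$. Subtracting $A_{\mathcal N}$ and testing near the saddles then recovers $\rb$. So if $\gamma$ lies in $K_n$, then $\Hol(\gamma)$ is almost surely a Borel function of countably many variables $\langle A(\xi,\rb),\psi\rangle$ with $\psi$ supported in $K_n$. By item 2, this function has the same law under $\muYM$ as under $\MYM$.
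\end{rmk}

\section{Law of the holonomies under the Yang--Mills measure}\label{s:law}

For a graph with one variable $\rg_e\in G$ on each oriented edge, we denote by $\rg_w$ the ordered product along a walk $w$, with $\rg_{e^{-1}}=\rg_e^{-1}$. The boundary walk $\partial F$ of a face keeps $F$ on its left.

\subsection{Cutting the surface into strips}

Let $\Gamma_0$ be a finite graph embedded in $\Sigma$ whose edges are admissible curves. Choose $n$ such that $\Gamma_0$ avoids $\overline{B_n}$. Subdivide $\Gamma_0\cup c_n$ into elementary edges, and orient the transverse ones positively. Let $\mathcal O$ be the union of the critical points, the separatrices and the orbits through the vertices. Set
\[
\Gamma=\Gamma_0\cup c_n\cup(\mathcal O\cap K_n).
\]
We add as vertices the critical points other than $a$, and the finitely many points where $\mathcal O$ meets a transverse edge. Every edge of $\Gamma$ is then either \emph{vertical}, meaning contained in $\mathcal O$, or \emph{horizontal}, meaning primitive with interior disjoint from $\mathcal O$. We orient vertical edges by the flow. Formula \eqref{e:hol} with $\rk=1$ also defines the holonomy of those that have a critical endpoint.

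\begin{lemma}\label{l:strips}
The faces of $\Gamma$ are open disks. There is a spanning tree $\mathcal T$ of $\Gamma$ such that $\Hol(e)=1$ for $e\in\mathcal T$, and such that the law of $(\Hol(e))_{e\notin\mathcal T}$ under $\MYM$ is
\begin{equation}\label{e:tree}
\prod_Fp_{|F|}(\rg_{\partial F})\prod_{e\notin\mathcal T}d\rg_e,\qquad\text{where }\rg_e=1\text{ for }e\in\mathcal T .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The faces.} An orbit outside $\mathcal O$ runs from $a_1$ to $a$, so it crosses $c_n$ exactly once. Hence $\Sigma\setminus\mathcal O$ is the disjoint union of the strips $\varphi^\R(I)$, where $I$ ranges over the open arcs that make up $c_n\setminus\mathcal O$. Each strip has coordinates $(\theta,t)\in I\times\R$, given by $(\theta,t)\mapsto\varphi^t(\theta)$.

The interior of a horizontal edge lies in one strip, and $\theta$ is strictly increasing along it. For a compact $J\subset I$, the set $\varphi^\R(J)\cup\{a_1,a\}$ is closed and contains neither endpoint of the edge. So $\theta$ sweeps all of $I$. The horizontal edges $e_1,\dots,e_N$ of a strip are therefore the graphs of continuous functions $t_1<\dots<t_N=0$ on $I$. Put $t_0=-\infty$. The faces of $\Gamma$ are $B_n$ and, in each strip, the sets
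\[
F_i=\{t_{i-1}(\theta)<t<t_i(\theta)\},\qquad 1\le i\le N .
\]
All of them are open disks. The walk $\partial F_i$ consists of $e_i$, of $e_{i-1}^{-1}$ if $i>1$, and of vertical edges.

\emph{The noise.} Parametrize the edges $e_i$ by $\theta$, and let $U=\Sigma\setminus F_i$. Then $X^U_{e_i}=X^\Sigma_{e_{i-1}}$ if $i>1$, and $X^U_{e_1}=0$ if $i=1$. Thus $\rk^U(e_i)=\rk(e_{i-1})$, with the convention $\rk(e_0)=1$. By Lemma \ref{l:erase}, the variable $\rk(e_i)\rk(e_{i-1})^{-1}$ has law $p_{|F_i|}$ and is independent of $\F_U$. In particular it is jointly independent of $\rb$, of $\rk(e_1),\dots,\rk(e_{i-1})$ and of the variables $\rk(e)$ from the other strips. So under $\P$, the family formed by $\rb$ and the $\rk(e)$, $e$ horizontal, has density
\begin{equation}\label{e:free}
\prod_{\text{strips}}\ \prod_ip_{|F_i|}\big(\rk(e_i)\rk(e_{i-1})^{-1}\big)
\end{equation}
with respect to Haar measure.

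\emph{The tree.} Every noncritical vertex has exactly one incoming vertical edge. A saddle $a_j$ has two, one on each side of $W_j$. No orbit joins two saddles, so \eqref{e:hol} gives holonomy $\rb_j$ to the left one, and holonomy $1$ to all vertical edges other than these $2g$. Let $\mathcal T$ be the set of the latter edges. Each vertex other than $a_1$ has exactly one incoming edge in $\mathcal T$, and $f$ increases along these edges. So $\mathcal T$ is a spanning tree. The family $(\Hol(e))_{e\notin\mathcal T}$ consists of $\rb$ and of the $\beta_0^{-1}\rk(e)\beta_1$, $e$ horizontal. As the factors $\beta$ depend only on $\rb$, this change of variables preserves Haar measure.

\emph{The jumps.} The product $\Hol(\partial F_i)$ acquires a factor $\rb_j$ when the walk reaches $W_j$ from the left, and a factor $\rb_j^{-1}$ when it leaves $W_j$ to the left. It acquires nothing while the walk runs along $W_j$. Since $F_i$ does not meet $W_j$, the walk always leaves $W_j$ on the side from which it came. So these factors cancel in cyclically consecutive pairs, and $\Hol(\partial F_i)$ is conjugate to $\rk(e_i)\rk(e_{i-1})^{-1}$.

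Thus \eqref{e:free} is the product in \eqref{e:tree} over all faces other than $B_n$. The factor of $B_n$ is $M_n$, which is the density of $\MYM$ with respect to $\P$ on $\mathcal B_n^G$.
\end{proof}

A function of $(\rg_e)_e$ is \emph{gauge invariant} if it is unchanged by $\rg_e\mapsto u_{e(0)}\rg_eu_{e(1)}^{-1}$, for every $G$-valued function $u$ on the vertices. Given any values of $(\rg_e)_{e\in\mathcal T}$, some $u$ depending only on these values sets them all to $1$. This $u$ preserves the Haar measure of the other variables. So we may integrate over the tree variables as well: for bounded, measurable and gauge invariant $\Phi$,
\begin{equation}\label{e:DS}
\int\Phi\big((\Hol(e))_e\big)\,d\MYM=\int\Phi\big((\rg_e)_e\big)\prod_Fp_{|F|}(\rg_{\partial F})\prod_ed\rg_e .
\end{equation}

\subsection{Integrating over interior edges}

\begin{lemma}\label{l:migdal}
Let $S$ be a compact connected oriented surface with one boundary circle and Euler characteristic $\chi(S)$. Suppose that a finite graph containing $\partial S$ cuts $S$ into open disks $F$ of areas $|F|>0$, with sum $|S|$. Then
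\[
\int\prod_Fp_{|F|}(\rg_{\partial F})\prod_{e\not\subset\partial S}d\rg_e=\sum_{\rho\in\widehat G}d_\rho^{\chi(S)}e^{-c_2(\rho)|S|/2}\chi_\rho(\rg_{\partial S}).
\]
\end{lemma}

\begin{proof}
Expand each heat kernel by \eqref{e:heat}. Write each character as a sum of products of matrix entries, with one index for each corner of the face. An interior edge occurs exactly twice, in opposite directions, and
\[
\int_G\rho(\rg)_{ij}\,\rho'(\rg^{-1})_{kl}\,d\rg=d_\rho^{-1}\delta_{\rho\rho'}\delta_{il}\delta_{jk}.
\]
Integrating over this edge therefore gives a factor $d_\rho^{-1}$ and forces the same representation on its two sides. At each of its ends, it also identifies the indices of the two adjacent corners.

Since $S$ is connected, all faces carry the same $\rho$, and one index remains at each vertex. The index of an interior vertex is free and contributes $d_\rho$. Summing over the indices of the boundary vertices gives $\chi_\rho(\rg_{\partial S})$. Each face contributes $d_\rho e^{-c_2(\rho)|F|/2}$. The exponent of $d_\rho$ is thus
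\[
\#\{\text{interior vertices}\}-\#\{\text{interior edges}\}+\#\{\text{faces}\}.
\]
This equals $\chi(S)$, because $\partial S$ has as many vertices as edges.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:hol}}

Take $\Gamma_0=\partial D$. The measure \eqref{e:tree} is invariant under simultaneous conjugation of all the variables, so the law of $\Hol(\partial D)$ is invariant under conjugation. The announced law has the same invariance. It is thus enough to compare the two on bounded central functions $\Psi$.

For such $\Psi$, the function $\Psi(\rg_{\partial D})$ is gauge invariant, and \eqref{e:DS} applies. Use Lemma \ref{l:migdal} on $D$ and on $\overline{\Sigma\setminus D}$, whose Euler characteristics are $1$ and $1-2g$. The orientation of the boundary does not matter, as one sees by exchanging each $\rho$ with its dual. The product $\rg_{\partial D}$ of the remaining Haar variables is Haar distributed. Hence
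\[
\int\Psi\big(\Hol(\partial D)\big)\,d\MYM=\int_G\Psi(\rg)\,p_{|D|}(\rg)\sum_\rho d_\rho^{1-2g}e^{-c_2(\rho)|\Sigma\setminus D|/2}\chi_\rho(\rg)\,d\rg ,
\]
which is item 3. Taking $\Psi=1$ and $D=\overline{B_1}$, the orthonormality of characters gives the formula for $\ZYM$. \qed

\medskip
The first open problem of \cite[\S2.4.1]{CDGRT} asks for the Driver--Sengupta formula on general embedded graphs. For graphs with admissible edges, it is a by-product of the proof.

\begin{corollary}[Driver--Sengupta formula]
Formula \eqref{e:DS} holds for every embedded finite graph $\Gamma_0$ whose edges are admissible and whose faces are open disks.
\end{corollary}

\begin{proof}
A gauge invariant function for $\Gamma_0$ defines one for $\Gamma$, to which \eqref{e:DS} applies. Cut each face of $\Gamma_0$ open along its boundary, and apply Lemma \ref{l:migdal} to the resulting polygon. This integrates out the edges not contained in $\Gamma_0$ and leaves one heat kernel for each face of $\Gamma_0$. The products of the remaining variables along the edges of $\Gamma_0$ are independent and Haar distributed.
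\end{proof}

\end{document}
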